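\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Subgroup Membership for Wreath Products]{Subgroup Membership for Wreath Products\\ over Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Subgroup Membership is decidable in $G\wr H$ whenever $G$ is virtually polycyclic or finitely generated metabelian and $H$ is virtually polycyclic. This settles problems posed by Dong. The result extends to all groups obtained by iterating this construction and taking direct products. It follows that a group built from infinite polycyclic groups by direct products and wreath products has decidable Subgroup Membership exactly when it does not contain $\Z\wr(\Z\wr\Z)$.
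\end{abstract}
\maketitle

\section*{Introduction}

When the lamp group $G$ is abelian, the subgroups of a wreath product $G\wr H$ are governed by modules over the group ring $\Z H$. When $G$ is not abelian, the base group is no longer a module, and much less is known about how to compute with its subgroups.

We begin with a special case of our results which needs no terminology. Let $G$ be a polycyclic group, for instance the integer Heisenberg group, and let $f,f_1,\dots,f_s\colon\Z^n\to G$ be finitely supported functions. Then one can decide whether $f$ is a pointwise product of translates of $f_1^{\pm1},\dots,f_s^{\pm1}$. For $G=\Z$, this is ideal membership in $\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$.

In general, \emph{Subgroup Membership} for a group $E$ asks, given $g,k_1,\dots,k_r\in E$, whether $g\in\langle k_1,\dots,k_r\rangle$. Dong \cite{Dong} recently proved that it is decidable in $G\wr\Z^n$ for every finite group $G$. Among the open directions at the end of that paper are to replace $G$ by a virtually polycyclic group, or possibly a metabelian one, and to replace $\Z^n$ by a polycyclic group. We show that these replacements can be made simultaneously.

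\begin{introthm}[Corollary \ref{cor:membership}]\label{intro:one}
Subgroup Membership is decidable in $G\wr H$ if $G$ is virtually polycyclic or finitely generated metabelian and $H$ is virtually polycyclic. The algorithm is uniform in $G$ and $H$.
\end{introthm}

The construction can also be iterated. Let $\W$ be the smallest family which contains the virtually polycyclic groups and the finitely generated metabelian groups, and is closed under finite direct products and under $G\mapsto G\wr H$ for virtually polycyclic $H$. It contains, for example, the groups $(\cdots((\Z\wr\Z)\wr\Z)\cdots)\wr\Z$, whose derived lengths are unbounded.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:two}
Subgroup Membership is uniformly decidable in the groups of $\W$. Their finitely generated subgroups satisfy the maximal condition on normal subgroups. Given $E',E''\in\W$ and generators of $K\leq E'\times E''$, one can compute a finite normal generating set for the kernel of $K\to E'$.
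\end{introthm}

Some restriction on the lamps and on the top is needed. If $G$ is free of rank two, then $G\wr\Z$ contains $G\times G$, where Subgroup Membership is undecidable \cite{Mihailova}. Umirbaev \cite{Umirbaev} proved undecidability for free solvable groups of derived length three, and these embed in wreath products with abelian lamps and a metabelian top. Combining Theorem \ref{intro:two} with an encoding in the spirit of Umirbaev's gives a dichotomy.

\begin{introthm}[Corollary \ref{cor:dichotomy}]
Let $E$ be built from infinite virtually polycyclic groups by finitely many direct products and wreath products, bracketed in any way. Then Subgroup Membership is decidable in $E$ if and only if $E$ has no subgroup isomorphic to $\Z\wr(\Z\wr\Z)$.
\end{introthm}

The proof of Theorem \ref{intro:one} is an induction on the Hirsch length of $H$. An epimorphism $H\to\Z$ with kernel $H_1$ cuts $H$ into levels, and finitely many consecutive levels carry a wreath product $G^m\wr H_1$. The part of a subgroup $K\leq G\wr H$ which preserves the levels need not be finitely generated. However, its image in each $G^m\wr H_1$ is finitely generated and can be computed. This reduces computations with normal subgroups of $K$ to the same computations over $H_1$. For Theorem \ref{intro:two}, the additional difficulty is that a subgroup of a direct product of wreath products may move the factors in unrelated directions. We show that such a subgroup then splits, up to a part that can be handled by modules.

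We now describe earlier work. Subgroup Membership is decidable in virtually polycyclic groups by a theorem of Mal'cev (see \cite{BCRS}), and in finitely generated metabelian and abelian-by-nilpotent groups by theorems of Romanovskii \cite{Rom74,Rom80}. Baumslag, Cannonito and Miller \cite{BCM} made Hall's basis theorem for polycyclic group rings \cite{Hall} effective, and this covers Theorem \ref{intro:one} for abelian $G$. For finite $G$, Lohrey, Steinberg and Zetzsche \cite{LSZ} treated virtually free tops using well-quasi-orders, and Dong \cite{Dong} treated the top $\Z^n$ using a non-abelian version of Buchberger's algorithm. As far as we know, Theorem \ref{intro:one} is new already when $G$ is the Heisenberg group and $H=\Z$, and when $G=S_3$ and $H$ is the Heisenberg group.

Our induction along a polycyclic series follows the pattern of \cite{Hall,BCM}. Its finiteness step uses the stabilisation of groups of leading coefficients. The same device, applied to kernels of truncation maps, gives the basis theorems of Wibmer \cite{Wibmer} and McGrath \cite{McGrath} for difference algebraic groups. Saturation and elimination for non-abelian lamps appear in \cite{Dong}, although we do not use the standard bases constructed there. Our algorithms terminate by chain conditions, and we obtain no complexity bounds.

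Section \ref{sec:prelim} collects notation and classical algorithms. In Section \ref{sec:windows} we restrict a subgroup to finitely many levels, and in Section \ref{sec:basis} we use this to prove an effective basis theorem. Section \ref{sec:products} describes subgroups of direct products of wreath products. The decidability results are proved in Section \ref{sec:main}, and the dichotomy in Section \ref{sec:dichotomy}.

All wreath products are restricted and regular. We write $[a,b]=aba^{-1}b^{-1}$, and $\ncl{\Sigma}_K$ for the normal closure of $\Sigma$ in $K$. The maximal condition on normal subgroups is abbreviated to max-$n$.

\section{Preliminaries}\label{sec:prelim}

In all algorithms, a finitely generated subgroup is given by a finite generating set. A normal subgroup is given, or \textbf{computed}, as a finite normal generating set. The ambient groups will have uniformly solvable word problem. So if an element is known to lie in a given subgroup, or in its image under a computable homomorphism, then a word witnessing this can be found by enumeration. We use this without further comment.

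\subsection{Wreath Products}

Let $G^{(H)}$ be the group of functions $f\colon H\to G$ whose support $\supp f=\{x\mid f(x)\neq1\}$ is finite. Then $G\wr H=G^{(H)}\rtimes H$, where $(hfh^{-1})(x)=f(h^{-1}x)$. We call $G^{(H)}$ the \textbf{base} and the projection $\theta\colon G\wr H\to H$ the \textbf{top map}. For $k\in G\wr H$ and $f\in G^{(H)}$ we have
\[
\supp(kfk^{-1})=\theta(k)\supp f.
\]
We identify $(G'\times G'')\wr H$ with the group of pairs in $(G'\wr H)\times(G''\wr H)$ whose tops are equal. Its maps onto $G'\wr H$ and $G''\wr H$ are called \textbf{lamp projections}. Their kernels lie in the base.

\subsection{Polycyclic and Metabelian Groups}

Virtually polycyclic groups are given by finite presentations, and finitely generated metabelian groups by finite presentations in the variety of metabelian groups. We need the following facts, in which all algorithms are uniform.
\begin{itemize}
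\item In virtually polycyclic groups, all subgroups are finitely generated. One can decide Subgroup Membership, find a presentation of a subgroup on given generators, find generators of the kernel of a homomorphism, and find a poly-$\Z$ subgroup of finite index \cite{BCRS}.
\item In finitely generated metabelian groups, one can decide Subgroup Membership and find a finite metabelian presentation of a subgroup on given generators \cite{Rom74,BCR}.
\item A finitely generated extension of an abelian group by a virtually polycyclic group satisfies max-$n$ \cite{Hall}.
\end{itemize}
Poly-$\Z$ groups are torsion-free, and are closed under subgroups and finite direct products. Given a homomorphism from a finitely generated group $K$ to a virtually polycyclic group, one can compute its kernel by evaluating in $K$ the relators of the image.

\begin{lemma}\label{lem:onto}
Let $H$ be virtually polycyclic, let $K\leq G\wr H$ be finitely generated, and put $H_0=\theta(K)$. One can find a subgroup of $G\wr H$ which contains $K$, in which membership is decidable, and which is computably isomorphic to $G^m\wr H_0$ for some $m\geq1$. The isomorphism respects top maps and lamp projections.
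\end{lemma}
\begin{proof}
Choose distinct cosets $H_0x_1,\dots,H_0x_m$ which cover the supports of the base components of the generators of $K$. Take the elements $fh$ with $h\in H_0$ and $f$ supported on these cosets, and replace $f$ by the function $x\mapsto(f(xx_1),\dots,f(xx_m))$ on $H_0$.
\end{proof}

\subsection{Effective Families}

By a \textbf{family} we mean a collection of finitely generated groups, given by finite descriptions, which has uniformly solvable word problem and is computably closed under finite direct products.

\begin{definition}
A family $\G$ is \textbf{effective} if the following hold.
\begin{itemize}
\item[(E1)] Finitely generated subgroups of groups in $\G$ satisfy max-$n$.
\item[(E2)] Subgroup Membership is uniformly decidable in the groups of $\G$.
\item[(E3)] Given $G',G''\in\G$ and a finitely generated $K\leq G'\times G''$, one can compute the kernel of $K\to G'$.
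\end{itemize}
\end{definition}

By the facts above, the virtually polycyclic groups form an effective family, and so do the finitely generated metabelian groups. The fibre product of Mihailova \cite{Mihailova} transfers (E2) and (E3) to normal subgroups.

\begin{lemma}\label{lem:fibre}
Let $\G$ be effective, let $K\leq G\in\G$ be finitely generated, and let $M=\ncl{\Sigma}_K$ for a finite set $\Sigma\subseteq K$. One can decide whether a given $f\in G$ lies in $M$. If $G=G'\times G''$ with $G',G''\in\G$, and $\pi\colon G\to G'$ is the projection, one can compute $M\cap\ker\pi$.
\end{lemma}
\begin{proof}
The group $\widetilde K=\{(k,km)\mid k\in K,\ m\in M\}\leq G\times G$ is generated by the diagonal copy of $K$ and by $1\times\Sigma$. We have $f\in M$ if and only if $(1,f)\in\widetilde K$. The kernel of $\widetilde K\to G\times G'$ is $1\times(M\cap\ker\pi)$. As the second projection maps $\widetilde K$ onto $K$, normal generators of this kernel in $\widetilde K$ give normal generators of $M\cap\ker\pi$ in $K$.
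\end{proof}

\section{Windows}\label{sec:windows}

In this section $H$ is a non-trivial poly-$\Z$ group and $K\leq G\wr H$ is finitely generated with $\theta(K)=H$. From the abelianisation of $H$, compute an epimorphism $H\to\Z$. Its kernel $H_1$ is poly-$\Z$ of smaller Hirsch length. Choose $t\in H$ mapping to $1\in\Z$ and an element $\tau=ct\in K$ with $c\in G^{(H)}$. Put $K_1=K\cap\theta^{-1}(H_1)$, so that $K=K_1\rtimes\langle\tau\rangle$.

We call the coset $H_1t^j$ \textbf{level} $j$. For a finite interval $I\subseteq\Z$, let $B_I\leq G^{(H)}$ consist of the functions supported on the levels in $I$. Then $K_1$ normalises $B_I$, and $\tau B_I\tau^{-1}=B_{I+1}$. Restriction to these levels is a homomorphism
\[
\rho_I\colon G^{(H)}\rtimes H_1\to G^I\wr H_1,\qquad fh\mapsto f_Ih,\quad\text{where } f_I(x)=(f(xt^j))_{j\in I}.
\]
It maps $B_I$ isomorphically onto the base of $G^I\wr H_1$.

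\begin{definition}
The \textbf{window} of $K$ over $I$ is $Q_I=\rho_I(K_1)$. An \textbf{$I$-block} is a normal subgroup of $K_1$ contained in $B_I$.
\end{definition}

Thus $\rho_I$ maps each $I$-block isomorphically onto a normal subgroup of $Q_I$ contained in the base, and for $\Sigma\subseteq K\cap B_I$,
\begin{equation}\label{eq:block}
\rho_I\bigl(\ncl{\Sigma}_{K_1}\bigr)=\ncl{\rho_I(\Sigma)}_{Q_I}.
\end{equation}

\begin{example}
Let $H=\Z$ and $K=\langle ct,u\rangle$, where $c$ and $u\neq1$ are supported at $0$, with values $a$ and $b$. The conjugate $\tau^ju\tau^{-j}$ is supported at $j$. Its value is $b$ for $j\geq0$ and $a^{-1}ba$ for $j<0$. So $K_1$ is not finitely generated, and in general it is not invariant under the shift $t$. Each window, however, is a finite direct product of cyclic groups.
\end{example}

\begin{proposition}\label{prop:window}
Each window $Q_I$ is finitely generated, and one can find a finite generating set for it.
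\end{proposition}
\begin{proof}
After multiplying the generators by powers of $\tau$, we may assume that $K$ is generated by $\tau$ and elements $k_l=u_lh_l$, for $1\leq l\leq r$, with $u_l\in G^{(H)}$ and $h_l\in H_1$. Write $\tau^j=c_jt^j$, so that $c_{j+1}=c_j\cdot t^jct^{-j}$ for all $j\in\Z$. The group $K_1$ is generated by the elements
\[
\tau^jk_l\tau^{-j}=c_j\cdot t^ju_lt^{-j}\cdot t^jh_lt^{-j}\cdot c_j^{-1}.
\]
Choose $J\geq0$ such that, for $|j|\geq J$, the functions $t^jct^{-j}$ and $t^ju_lt^{-j}$ are trivial on the levels in $I$. Put $\gamma_\pm=\rho_I(c_{\pm J})$. For $\pm j\geq J$ we have $\rho_I(c_j)=\gamma_\pm$, and hence
\[
\rho_I(\tau^jk_l\tau^{-j})=\gamma_\pm\cdot t^jh_lt^{-j}\cdot\gamma_\pm^{-1}.
\]
Let $L=\langle t^jh_lt^{-j}\mid j\geq J,\ 1\leq l\leq r\rangle$. The groups $t^{-m}Lt^m$, for $m\geq0$, form an ascending chain with union $\theta(K_1)=H_1$. As $H_1$ is finitely generated, one of them equals $H_1$, and so $L=H_1$. The same argument applies to the range $j\leq-J$. Therefore $Q_I$ is generated by $\gamma_+H_1\gamma_+^{-1}$, by $\gamma_-H_1\gamma_-^{-1}$, and by the elements $\rho_I(\tau^jk_l\tau^{-j})$ with $|j|<J$.
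\end{proof}

\section{An Effective Basis Theorem}\label{sec:basis}

We can now induct on the top group. Membership is proved together with two other statements, since the inductive step needs all three.

\begin{theorem}\label{thm:basis}
Let $\G$ be an effective family, let $G\in\G$, and let $H$ be poly-$\Z$. Let $K\leq G\wr H$ be finitely generated, and let $M$ be a normal subgroup of $K$ contained in the base.
\begin{itemize}
\item[(a)] We have $M=\ncl{\Sigma}_K$ for some finite set $\Sigma$.
\item[(b)] Given $\Sigma$ and $f\in G^{(H)}$, one can decide whether $f\in M$.
\item[(c)] Suppose that $G=G'\times G''$ with $G',G''\in\G$, and let $\pi\colon G\wr H\to G'\wr H$ be the lamp projection. Given $\Sigma$, one can compute $M\cap\ker\pi$.
\end{itemize}
The algorithms are uniform in $G$, $H$ and $K$.
\end{theorem}
\begin{proof}
We induct on the Hirsch length of $H$, for all $G\in\G$ at once. By Lemma \ref{lem:onto} we may assume that $\theta(K)=H$. If $H=1$, the theorem is (E1) together with Lemma \ref{lem:fibre}.

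Otherwise we use the notation of Section \ref{sec:windows}. By Proposition \ref{prop:window}, the inductive hypothesis applies to each window $Q_I\leq G^I\wr H_1$. In view of \eqref{eq:block}, it has the following consequences.
\begin{itemize}
\item[(i)] Every $I$-block is the normal closure in $K_1$ of a finite set. Hence ascending chains of $I$-blocks stabilise.
\item[(ii)] Membership in an $I$-block is decidable. Hence so is equality of two $I$-blocks.
\item[(iii)] From an $I$-block $A$, one can compute the blocks $A\cap B_{I'}$, for $I'\subseteq I$, and $A\cap\ker\pi$.
\end{itemize}
For (iii), note that both are intersections with kernels of lamp projections of $G^I\wr H_1$.

\emph{Proof of (a).} For $n\geq0$, consider the block $M_n=M\cap B_{[-n,0]}$. The groups of leading coefficients $\rho_{\{0\}}(M_n)$ form an ascending chain of normal subgroups of $Q_{\{0\}}$ contained in the base. By induction the chain is constant from some $n$ onwards.

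Let $n'>n$ and $m\in M_{n'}$. There is an $m'\in M_n$ which agrees with $m$ on level $0$, and then
\[
m'^{-1}m\in M\cap B_{[-n',-1]}=\tau^{-1}M_{n'-1}\tau.
\]
It follows by induction on $n'$ that $M_{n'}\leq\ncl{M_n}_K$. Every element of $M$ is conjugate into some $M_{n'}$, so $M=\ncl{M_n}_K$. Now apply (i) to $M_n$.

\emph{Proof of (b).} After conjugating by a power of $\tau$, we may assume that $\Sigma\cup\{f\}\subseteq B_{[0,n]}$ for some $n\geq1$. By (ii), it is enough to compute the block $M\cap B_{[0,n]}$. Start with $A=\ncl{\Sigma}_{K_1}$, and repeatedly replace $A$ by
\[
A\cdot\tau\bigl(A\cap B_{[0,n-1]}\bigr)\tau^{-1}\cdot\tau^{-1}\bigl(A\cap B_{[1,n]}\bigr)\tau.
\]
As $\tau$ normalises $K_1$, this is again a $[0,n]$-block contained in $M$, and it can be computed by (iii). By (i) the process becomes stationary, and by (ii) we can detect when it does.

Let $A$ be the final block and put $A_j=\tau^jA\tau^{-j}\leq B_{[j,j+n]}$. Stationarity says that for all $j\in\Z$,
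\begin{equation}\label{eq:saturated}
A_j\cap B_{[j,j+n-1]}\leq A_{j-1}\quad\text{and}\quad A_j\cap B_{[j+1,j+n]}\leq A_{j+1}.
\end{equation}
We claim that $A=M\cap B_{[0,n]}$. The groups $A_j$ are normal in $K_1$ and generate $M$. So any $m\in M\cap B_{[0,n]}$ lies in a product $A_iA_{i+1}\cdots A_j$ with $i\leq0\leq j$. Suppose that $j>0$, and write $m=m'a$ with $m'\in A_i\cdots A_{j-1}$ and $a\in A_j$. Both $m$ and $m'$ are trivial on level $j+n$, hence so is $a$. By \eqref{eq:saturated} we have $a\in A_{j-1}$, and thus $m\in A_i\cdots A_{j-1}$. If $i<0$, the second inclusion in \eqref{eq:saturated} removes the factor $A_i$ in the same way. Repeating these steps gives $m\in A_0$, as claimed.

\emph{Proof of (c).} Assume again that $\Sigma\subseteq B_{[0,n]}$. We use bars for images under $\pi$. The proof of (b), applied to $\overline K$, $\overline M$ and $\overline\tau$, computes the block $\overline M\cap\overline B_{[0,n]}$. Lift its normal generators to $M$, and let $A$ be the normal closure in $K_1$ of $\Sigma$ and these lifts. Then $A$ is a block, possibly over a larger interval. The groups $A_j=\tau^jA\tau^{-j}$ generate $M$, and
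\begin{equation}\label{eq:image}
\overline{A_j}=\overline M\cap\overline B_{[j,j+n]}.
\end{equation}
The product $A_{-1}A_0$ is a block, so by (iii) we can compute $D=A_{-1}A_0\cap\ker\pi$. We claim that $M\cap\ker\pi=\ncl{D}_K$.

Let $m\in A_i\cdots A_j\cap\ker\pi$, and induct on $j-i$. If $i=j$, then $m\in\tau^jD\tau^{-j}$. Otherwise write $m=m'a$ with $m'\in A_i\cdots A_{j-1}$ and $a\in A_j$. The element $\pi(a)=\pi(m')^{-1}$ is trivial on level $j+n$. So by \eqref{eq:image} there is an $a'\in A_{j-1}$ with $\pi(a')=\pi(a)$. Now $m=(m'a')(a'^{-1}a)$. The first factor lies in $A_i\cdots A_{j-1}\cap\ker\pi$ and the second lies in $\tau^jD\tau^{-j}$. This proves the claim.
\end{proof}

\begin{corollary}\label{cor:single}
If $\G$ is effective, then Subgroup Membership is uniformly decidable in the groups $G\wr H$ with $G\in\G$ and $H$ poly-$\Z$.
\end{corollary}
\begin{proof}
Given $K$ and $g$, test whether $\theta(g)\in\theta(K)$. If so, find $k\in K$ with $\theta(k)=\theta(g)$. Compute $M=K\cap\ker\theta$ and apply Theorem \ref{thm:basis}(b) to $k^{-1}g$.
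\end{proof}

For free abelian lamps we recover a result of \cite{BCM}, which is needed below.

\begin{corollary}\label{cor:modules}
Let $H$ be poly-$\Z$, let $V$ be a finitely presented $\Z H$-module, and let $v_1,\dots,v_s\in V$. One can decide membership in the submodule generated by the $v_l$, and find generators of the module of relations $\{(\zeta_l)\in(\Z H)^s\mid\sum_l\zeta_lv_l=0\}$.
\end{corollary}
\begin{proof}
Write $V=(\Z H)^m/U$ and lift the $v_l$ to $(\Z H)^m$. The submodules of $(\Z H)^m$ are the normal subgroups of $\Z^m\wr H$ contained in the base, so membership is decided by Theorem \ref{thm:basis}(b). For the relations, apply Theorem \ref{thm:basis}(c) to the submodule of $(\Z H)^m\oplus(\Z H)^s$ generated by $U\oplus0$ and the elements $(v_l,e_l)$, where the $e_l$ are the standard basis vectors.
\end{proof}

\section{Subgroups of Direct Products}\label{sec:products}

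To use $G\wr H$ as a lamp group, we must be able to compute in its direct powers. This section provides the structure needed to do so.

\subsection{Reduced Subgroups}

\begin{definition}
A group is \textbf{basic} if it is virtually polycyclic or finitely generated metabelian. Let $\W_0$ consist of the finite direct products of basic groups. For $d\geq1$, let $\W_d$ consist of the finite direct products of basic groups and of \textbf{wreath factors} $G\wr H$, with $G\in\W_{d-1}$ and $H$ virtually polycyclic.
\end{definition}

A group in $\W_d$ is described by such an expression, together with presentations of the basic groups and tops in it. The families $\W_d$ increase with $d$, and their union is $\W$.

Let $E=E_1\times\dots\times E_m\in\W_d$. Each factor has a homomorphism $\theta_i$ onto a virtually polycyclic group. This is the top map for a wreath factor, the identity for a virtually polycyclic factor, and the abelianisation map for a metabelian factor. Put $\theta=\theta_1\times\dots\times\theta_m$. We write $g_i$ for the $i$-th component of $g\in E$. For a finitely generated $K\leq E$ with projections $K_i\leq E_i$, we set
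\[
H_i=\theta_i(K_i),\quad N_i=K_i\cap\ker\theta_i,\quad P=\theta(K),\quad N=K\cap\ker\theta,\quad S_i=\ker(P\to H_i).
\]
If $E_i$ is basic, then $N_i$ is abelian.

\begin{definition}
We say that $K$ is \textbf{reduced} if
\begin{itemize}
\item every $H_i$ is poly-$\Z$,
\item every wreath factor has the form $E_i=G_i\wr H_i$ with $H_i\neq1$, and
\item $S_i\neq S_j$ whenever $E_i$ and $E_j$ are wreath factors with $i\neq j$.
\end{itemize}
A \textbf{standard projection} of $E$ deletes some factors and applies lamp projections to some of the remaining wreath factors.
\end{definition}

If $K$ is reduced, then $P$ is poly-$\Z$, and the image of $K$ under a standard projection is again reduced.

\begin{lemma}\label{lem:reduce}
Suppose that, uniformly for all reduced $K\leq E\in\W_d$, the group $K$ satisfies max-$n$, membership in $K$ is decidable, and $K\cap\ker\pi$ can be computed for every standard projection $\pi$. Then $\W_d$ is effective.
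\end{lemma}
\begin{proof}
Let $K\leq E\in\W_d$ be finitely generated. For (E3), let $E=E'\times E''$ and let $\pi\colon E\to E'$ be the projection. We use two operations.

The first replaces $K$ by a subgroup $K_0$ of finite index, with a known transversal $X$. If $K_0$ satisfies max-$n$, so does $K$. We have $g\in K$ if and only if $x^{-1}g\in K_0$ for some $x\in X$. Finally, $K\cap\ker\pi$ is generated by $K_0\cap\ker\pi$ and one element of each non-empty set $xK_0\cap\ker\pi$. Such a set is non-empty exactly when $\pi(x)\in\pi(K_0)$, which can be decided once (E2) has been established. So it suffices to treat $K_0$.

The second operation replaces $E$ by a subgroup containing $K$, in which membership is decidable, and which is computably isomorphic to a group in $\W_d$. This changes none of the three problems.

Use the first operation to make every $H_i$ poly-$\Z$. Here $K_0$ is the preimage of a subgroup of finite index in $P$, so we can find a transversal and generators. Then apply Lemma \ref{lem:onto} to each wreath factor. If its new top is trivial, the factor becomes a power of its lamp group, and we break it up into the factors of that power. Repeat this round while new factors appear. An infinite $H_i$ stays infinite on passing to a subgroup of finite index, so only the factors created in one round can be broken up in the next. These have smaller depth, and the process ends.

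If two wreath factors now have $S_i=S_j$, then the image of $K$ in $H_i\times H_j$ is the graph of an isomorphism. By the second operation we may replace $E_i\times E_j$ by $(G_i\times G_j)\wr H_i$. After all such mergers $K$ is reduced. The kernel of $\pi$ has become the kernel of a standard projection, in which a lamp projection occurs wherever factors of $E'$ and $E''$ were merged.
\end{proof}

\subsection{Splitting the Commutators}

For the rest of this section $K$ is reduced. We put
\[
C=[N_1,N_1]\times\dots\times[N_m,N_m]\leq E.
\]
Only the wreath factors contribute to $C$. We will show that $C\leq K$, using the familiar device of displacing a support in order to kill a commutator.

\begin{lemma}\label{lem:dense}
Let $E_i$ be a wreath factor, let $b\in N_i$, and let $X\subseteq H_i$ be finite. Then there is an $n\in N$ such that $n_i$ agrees with $b$ on $X$.
\end{lemma}
\begin{proof}
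Let $L$ be the projection of $N$ to $E_i$. The group $K_i/L$ is a quotient of $P$, so its subgroup $N_i/L$ is generated by the images of finitely many elements $b^{(1)},\dots,b^{(s)}\in N_i$. As $H_i$ is infinite, there is a $k\in K_i$ such that $\theta_i(k)$ moves all their supports off $X$. The conjugates $kb^{(l)}k^{-1}$ still generate $N_i$ modulo $L$, and they are trivial on $X$. So $b$ is the product of an element of $L$ and an element which is trivial on $X$.
\end{proof}

\begin{proposition}\label{prop:split}
We have $[N,N]\leq C\leq N$.
\end{proposition}
\begin{proof}
The first inclusion is clear. For the second, order the wreath factors so that the Hirsch lengths of the groups $S_i$ are non-increasing. If $i<j$, then $S_i\cap S_j$ has infinite index in $S_i$. Indeed, otherwise $S_i$ has finite image in the torsion-free group $H_j$, so $S_i\leq S_j$. By the ordering, $S_j/S_i$ is then a finite subgroup of $H_i$. This forces $S_i=S_j$, which is excluded.

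We prove by induction on $i$ that $N$ contains the subgroup $[N_i,N_i]$ of $E_i$. Let $a,b\in N_i$. By Lemma \ref{lem:dense}, choose $v\in N$ such that $v_i$ agrees with $b$ on $\supp a$. Then choose $u\in N$ such that $u_i$ agrees with $a$ on $\supp v_i$. Commutators in the base are taken pointwise, so
\[
[u_i,v_i]=[a,v_i]=[a,b].
\]
For a wreath factor $E_j$ with $j>i$, the elements $s\in S_i$ for which $s_j\supp v_j$ meets $\supp u_j$ form finitely many cosets of $S_i\cap S_j$. A group is never covered by finitely many cosets of subgroups of infinite index \cite{Neumann}. So there is an $s\in S_i$ for which these supports are disjoint for all such $j$.

Choose $k\in K$ with $\theta(k)=s$. Then $k_i\in N_i$. By Lemma \ref{lem:dense}, we may multiply $k$ by an element of $N$ so that $k_i$ becomes trivial on $\supp v_i$, and hence commutes with $v_i$.

Now consider $[u,kvk^{-1}]\in N$. Its $i$-th component is $[a,b]$. Its components in the later wreath factors are trivial, since the supports are disjoint. Its components in the basic factors are trivial, since $N_j$ is abelian there. Its component in an earlier wreath factor $E_j$ lies in $[N_j,N_j]$, which is contained in $N$ by induction. Therefore $[a,b]\in N$.
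\end{proof}

\subsection{The Abelian Part}

Modulo $C$, the group $K$ is described by modules. We find them using the Magnus embedding.

\begin{proposition}\label{prop:linear}
Suppose that $d=0$ or that $\W_{d-1}$ is effective. Then one can compute each $[N_i,N_i]$ as a normal subgroup of $K_i$. One can also find finitely presented $\Z H_i$-modules $V_i$ and homomorphisms $\lambda_i\colon K_i\to V_i\rtimes H_i$ which lift $\theta_i$ and have kernel $[N_i,N_i]$.
\end{proposition}
\begin{proof}
Let $F$ be free on $x_1,\dots,x_r$, let $\varphi\colon F\to K_i$ be the epimorphism given by the generators of $K$, and put $R=\ker(\theta_i\varphi)$. Define
\[
\mu\colon F\to\Z^r\wr H_i=(\Z H_i)^r\rtimes H_i,\qquad x_l\mapsto e_l\cdot\theta_i\varphi(x_l).
\]
By Magnus' theorem \cite{Magnus}, $\ker\mu=[R,R]$, so $\varphi(\ker\mu)=[N_i,N_i]$. The group $U=\mu(\ker\varphi)$ lies in $(\Z H_i)^r$ and is normalised by $\mu(F)$, which maps onto $H_i$. Hence $U$ is a submodule. Put $V_i=(\Z H_i)^r/U$. The map $F\to V_i\rtimes H_i$ induced by $\mu$ has kernel $\ker\varphi\cdot\ker\mu$, so it induces the required $\lambda_i$. It remains to compute $U$ and $[N_i,N_i]$.

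Let $E_i$ be a wreath factor. Then $\Gamma=(\varphi,\mu)(F)$ is a finitely generated subgroup of $(G_i\times\Z^r)\wr H_i$, and $G_i\times\Z^r\in\W_{d-1}$. The kernels of the two lamp projections on $\Gamma$ are $1\times U$ and $[N_i,N_i]\times1$. We compute both by applying Theorem \ref{thm:basis}(c) to the intersection of $\Gamma$ with the base.

Let $E_i$ be basic. Then $[N_i,N_i]=1$, and $U$ is generated as a module by the images of the relators of a finite presentation of $K_i$ on $x_1,\dots,x_r$. In the metabelian case a metabelian presentation suffices, because $H_i$ is abelian and so the second derived subgroup of $F$ lies in $\ker\mu$.
\end{proof}

We write $\lambda=\lambda_1\times\dots\times\lambda_m$ and $V=V_1\oplus\dots\oplus V_m$. The map $\lambda$ is defined on $K_1\times\dots\times K_m$, and its kernel is $C$. The kernel of $\Z P\to\Z H_i$ is the left ideal generated by the elements $s-1$, as $s$ runs over generators of $S_i$. So we have a finite presentation of $V$ as a $\Z P$-module.

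\section{Subgroup Membership}\label{sec:main}

\begin{theorem}\label{thm:main}
The family $\W$ is effective.
\end{theorem}
\begin{proof}
We show by induction on $d$ that $\W_d$ is effective, with algorithms that are uniform in $d$. By Lemma \ref{lem:reduce}, it is enough to treat a reduced subgroup $K\leq E\in\W_d$. We use the notation of Section \ref{sec:products}. If $d=0$ there are no wreath factors, and otherwise Theorem \ref{thm:basis} applies to each of them.

\emph{The maximal condition.} By Proposition \ref{prop:split}, $K/C$ is a finitely generated abelian-by-polycyclic group, so it satisfies max-$n$. By Theorem \ref{thm:basis}(a), the $K$-invariant subgroups of each $[N_i,N_i]$ satisfy the ascending chain condition. This condition passes to extensions of groups with operators, so $K$ satisfies max-$n$.

\emph{Membership.} Let $g\in E$. Test whether $g_i\in K_i$ for every $i$, using Corollary \ref{cor:single} for the wreath factors, and test whether $\theta(g)\in P$. If one of these tests fails, then $g\notin K$. Otherwise, after multiplying $g$ by an element of $K$, we may assume that $\theta(g)=1$. Since $\ker\lambda=C\leq N$, we have $g\in K$ if and only if $\lambda(g)\in\lambda(N)$. Now $\lambda(N)$ is the $\Z P$-submodule of $V$ generated by the images of normal generators of $N$. So the question is decided by Corollary \ref{cor:modules}.

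\emph{Kernels.} Let $\pi$ be a standard projection and put $D=K\cap\ker\pi$. We use bars for the objects attached to the reduced group $\overline K=\pi(K)$. For each factor which is not deleted, $\pi$ maps $N_i$ onto $\overline N_i$. Hence $\pi(C)=\overline C$.

First we compute $D\cap C$. It is the direct product of the groups $[N_i,N_i]\cap\ker\pi$. These are computed by Proposition \ref{prop:linear} and Theorem \ref{thm:basis}(c). Note that a subset of $[N_i,N_i]$ has the same normal closure in $K_i$ as in $K$.

Next we compute $DC$ modulo $C$. Let $T$ be the kernel of $K\to\overline P$, so that $N\leq T$. The map
\[
\omega=\overline\lambda\pi\colon T\to\overline V
\]
is $K$-equivariant, and its kernel is $K\cap\pi^{-1}(\overline C)=DC$. Let $y_1,\dots,y_s$ consist of normal generators of $N$ in $K$ together with lifts of generators of $T/N=\ker(P\to\overline P)$. These generate $T/[T,T]$ as a $\Z\overline P$-module. By Corollary \ref{cor:modules}, find generators of the module of relations among the elements $\omega(y_l)$. For each of these relations $(\zeta_l)$, choose an element of $T$ which represents $\sum_l\zeta_ly_l\in T/[T,T]$. The chosen elements normally generate $DC$ modulo $[T,T]$.

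Let $Z\subseteq DC$ consist of the chosen elements and all commutators $[y_l,y_{l'}]$. In $K/\ncl{Z}_KC$, the image of $N$ is abelian and the images of the $y_l$ commute. Since $T$ is generated by $N$ and the $y_l$, the normal generators of $N$ become central in the image of $T$. This centre is normalised by $K$, so all of $N$ becomes central, and the image of $T$ is abelian. Therefore $\ncl{Z}_KC=DC$.

For each $z\in Z$, enumerate $C$ to find $c_z\in C$ with $\pi(zc_z)=1$. Let $D_0\leq D$ be the normal closure of $D\cap C$ and the elements $zc_z$. Then $D_0C=DC$, so $D=D_0(D\cap C)=D_0$. Thus we have computed $D$.
\end{proof}

\begin{corollary}\label{cor:membership}
Subgroup Membership is uniformly decidable in the groups
\[
(\cdots((G\wr H_1)\wr H_2)\cdots)\wr H_d,
\]
where $G$ is virtually polycyclic or finitely generated metabelian and $H_1,\dots,H_d$ are virtually polycyclic.
\end{corollary}

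\begin{corollary}
Let $K$ be a finitely generated group with a subgroup of finite index which embeds in a group $E\in\W$. Then Subgroup Membership is decidable in $K$, and every quotient of $K$ has solvable word problem.
\end{corollary}
\begin{proof}
We may take the subgroup $K_0$ of finite index to be normal. By the Kaloujnine--Krasner embedding, $K$ embeds in $K_0\wr(K/K_0)$, and hence in $E\wr(K/K_0)\in\W$. Now apply (E2) for the first statement, and (E1) and Lemma \ref{lem:fibre} for the second.
\end{proof}

\section{Comparison with Other Bracketings}\label{sec:dichotomy}

In the groups of $\W$, wreath products are nested only inside lamp groups. We now consider nesting inside a top. The idea of the next proposition, simulating a machine in a module over a metabelian group, goes back at least to Umirbaev \cite{Umirbaev}. We include a short proof for the particular group that we need.

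\begin{proposition}\label{prop:undecidable}
Subgroup Membership is undecidable in $\Z\wr(\Z\wr\Z)$.
\end{proposition}
\begin{proof}
Fix a deterministic Turing machine with a two-way infinite tape, a blank letter $\square$, and a halting state $q_h$ which has no instructions. Choose it so that it is undecidable whether $q_h$ is reached from a given finite configuration. Let $\Omega$ be the disjoint union of the states, the letters, and two markers $\triangleleft$ and $\triangleright$. The group $L=\Z^\Omega\wr\langle t\rangle$, with $t$ of infinite order, embeds in $\Z\wr\Z$ with index $|\Omega|$. So it suffices to consider $\Z\wr L=\Z L\rtimes L$.

We have $\Z L=\bigoplus_nRt^n$, where $R=\Z[x_{s,j}^{\pm1}\mid s\in\Omega,\ j\in\Z]$ and conjugation by $t$ is the shift $\sigma(x_{s,j})=x_{s,j+1}$. Put $y_{s,j}=x_{s,j}-1$. Let $\Pi\subseteq R$ be the finite set consisting of
\begin{itemize}
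\item $y_{q,0}\,y_{a,0}-y_{q',\varepsilon}\,y_{a',0}$ for each instruction $(q,a)\mapsto(q',a',\varepsilon)$, where $\varepsilon=\pm1$,
\item $y_{\triangleright,0}-y_{\square,0}\,y_{\triangleright,1}$ and $y_{\triangleleft,0}-y_{\triangleleft,-1}\,y_{\square,0}$, and
\item $y_{q_h,0}$ and the squares $y_{s,0}^2$ for $s\in\Omega$.
\end{itemize}
Let $\mathfrak a\subseteq R$ be the ideal generated by all shifts of $\Pi$. Let $K\leq\Z\wr L$ be generated by $L$ and the subset $\Pi\cup\{t-1\}$ of the base $\Z L$. Then $K$ meets the base in the left ideal generated by this subset. The map $\Z L\to R$, $rt^n\mapsto r$, has kernel $\Z L(t-1)$ and sends $rt^np$ to $r\sigma^n(p)$ for $p\in R$. So an element of $R$ lies in $K$ if and only if it lies in $\mathfrak a$.

Call a monomial a \emph{code} if it has the form
\[
y_{q,m}\;y_{\triangleleft,i-1}\;y_{a_i,i}\cdots y_{a_j,j}\;y_{\triangleright,j+1},
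\]
where $q$ is a state, $m\in\Z$, $j\geq i-1$, and the $a_l$ are letters. It represents the configuration with state $q$, head at $m$, and the word $a_i\cdots a_j$ on an otherwise blank tape. Replacing one term of a shifted binomial from $\Pi$ by the other turns a code into a code. This adds or removes a blank, or moves the machine one step forwards or backwards. As the machine is deterministic, it does not affect whether the configuration halts.

Every step of the machine can be simulated in this way, so the codes of halting configurations lie in $\mathfrak a$. For the converse, note that the quotient of $R$ by the squares $y_{s,j}^2$ has the square-free monomials in the $y_{s,j}$ as a $\Z$-basis. Consider the linear form which is $1$ on codes of non-halting configurations and $0$ on all other basis elements. It vanishes on $\mathfrak a$, so these codes do not lie in $\mathfrak a$. Hence membership in $K$ is undecidable.
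\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $E$ be given by an expression in infinite virtually polycyclic groups, using finitely many direct products and wreath products. The following are equivalent.
\begin{itemize}
\item[(a)] Subgroup Membership is decidable in $E$.
\item[(b)] The group $E$ has no subgroup isomorphic to $\Z\wr(\Z\wr\Z)$.
\item[(c)] No wreath product in the expression occurs inside the top of another.
\end{itemize}
\end{corollary}
\begin{proof}
Decidability passes to finitely generated subgroups, so (a) implies (b) by Proposition \ref{prop:undecidable}.

Every subexpression defines a group which contains $\Z$ and embeds in the group defined by any larger subexpression. If (c) fails, there is therefore a subexpression $G\wr T$ such that $G$ contains $\Z$ and $T$ contains $\Z\wr\Z$. Then $E$ contains $\Z\wr(\Z\wr\Z)$. So (b) implies (c).

If (c) holds, every top is a direct product of virtually polycyclic groups. Hence $E\in\W$, and (a) follows from Theorem \ref{thm:main}.
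\end{proof}

\end{document}
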